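\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Termination in the birational class of an Enriques manifold]{Termination of flips in the birational class \\ of an Enriques manifold}
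\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Minimal Model Program (MMP) terminates for a klt pair whose underlying variety is birational to an Enriques manifold, in any dimension and with no positivity assumption on the boundary. If the program starts from a smooth variety without boundary, then its output is again an Enriques manifold. Termination also holds when only the fibre of the Iitaka fibration is birational to an Enriques manifold, an irreducible holomorphic symplectic manifold or an abelian variety. Finally, we show that the movable cone conjecture and the existence of good minimal models imply termination for all pseudoeffective klt pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Enriques manifolds, introduced in \cite{OS11,BNWS11}, are the quotients of projective irreducible holomorphic symplectic (IHS) manifolds by nontrivial finite groups acting freely. These two classes are among the few for which arbitrary sequences of flips are understood in all dimensions. For pairs on a projective IHS manifold, termination is due to Matsushita and Zhang \cite{MZ13} and to Lehn and Pacienza \cite{LP16}; see \cite{LMP22} for an extension to terminal hyperquotient singularities. By lifting the MMP to the universal cover, Denisi, R\'ios Ortiz, Tsakanikas and Xie deduced the following.

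\begin{thm}[{\cite[Theorem 1.2]{DROTX24}}]
\label{thm:known}
If $Y$ is an Enriques manifold and $(Y,B)$ is a log canonical pair, then every $(K_Y+B)$-MMP terminates. Its output is a $\Q$-factorial primitive Enriques variety with canonical singularities.
\end{thm}

In these results the program starts from a variety with numerically trivial canonical divisor, and all varieties that occur are crepant to it. This is what controls their singularities. The termination conjecture, however, concerns every member of the birational class, and for an arbitrary blow-up of $Y$ this control is lost. Our main result settles the klt termination conjecture in the whole birational class.

\begin{thm}
\label{thm:main}
Let $(W,\Delta)$ be a projective klt pair, where $\Delta$ is an $\R$-divisor and $W$ is birational to an Enriques manifold. Then every $(K_W+\Delta)$-MMP terminates with a minimal model. If $W$ is $\Q$-factorial and terminal and $\Delta=0$, then this minimal model is an Enriques manifold.
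\end{thm}

The termination statement of Theorem \ref{thm:known} is the case $(W,\Delta)=(Y,\frac12B)$. The proof of the last assertion shows that a flop of an Enriques manifold is smooth, which answers the question raised in \cite[Subsection 5.2]{DROTX24}.

Let us compare Theorem \ref{thm:main} with recent general results. Termination for log canonical fourfolds with rational boundary is proved in \cite{OAI26a}. In arbitrary dimension, Hashizume \cite{Has26} proved termination for klt pairs such that $\Delta$ or $K_W+\Delta$ is big, building on work of Han, Qi and Zhuang \cite{HQZ25}, and Hu and Huang \cite{HH26} treated log canonical pairs whose boundary contains an ample divisor. Without bigness, termination is known for the MMP with scaling of an ample class \cite{HW26,HH26}. None of these results covers an arbitrary MMP on a blow-up of an Enriques manifold of dimension at least six.

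We now outline the proof. Landi \cite{Lan26} has established the lower semicontinuity of minimal log discrepancies. By Shokurov's argument \cite{Sho04} it therefore suffices to bound Cartier indices along the MMP, and as in \cite{HQZ25} we do so by bounding local volumes from below. In \cite{HQZ25} the bound comes from one big divisor whose singularities improve at each step. We have no such divisor. Instead, given a variety $W'$ occurring in the MMP, we pull back an ample divisor from $W'$ to the IHS cover, and we move it by a birational automorphism into a fixed cone spanned by base point free divisors. It then has the form $\sum t_iL_i$. The main difficulty is that the $t_i$ may have very different sizes. We treat one scale at a time, using an approximation result (Proposition \ref{prop:approx}): an effective divisor that is numerically close to a pullback is close to an effective pullback along valuations. The outcome is a big linear system, depending on $W'$, whose volume is bounded below and whose vanishing orders are bounded above.

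\medskip

The method also works in families. We say that a projective manifold is \emph{of abelian--symplectic type} if some finite \'etale cover of it is a product of abelian varieties and IHS manifolds.

\begin{thm}
\label{thm:Iitaka}
Let $(W,\Delta)$ be a projective klt pair. Assume one of the following:
\begin{enumerate}[\normalfont (i)]
\item $W$ is birational to a manifold of abelian--symplectic type;
\item $\Delta$ is a $\Q$-divisor, $\kappa(K_W+\Delta)\geq0$, and the geometric generic fibre of the Iitaka fibration of $K_W+\Delta$ is birational to such a manifold.
\end{enumerate}
Then every $(K_W+\Delta)$-MMP terminates.
\end{thm}

One would like to have no condition on the fibre. We do not prove this unconditionally, but we reduce it to the cone conjecture of Morrison, Kawamata and Totaro \cite{Kaw97,Tot10}.

\begin{thm}
\label{thm:cone}
Assume that, in dimensions at most $d$, pseudoeffective klt pairs have good minimal models and the movable cone conjecture holds for projective $\Q$-factorial klt Calabi--Yau pairs. Then every MMP for a pseudoeffective projective klt pair of dimension $d$ terminates.
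\end{thm}

For rational boundaries, the first assumption is addressed in the preprints \cite{OAI26b,HW26}. Theorems \ref{thm:main} and \ref{thm:Iitaka} do not use it. They do use two other recent theorems, which are at present available as preprints: Landi's theorem and the hyperk\"ahler SYZ theorem of Engel and Mauri \cite{EM26}. These are stated below as Theorems \ref{thm:LSC} and \ref{thm:IHS}(iv). We do not treat pairs that are only log canonical on an arbitrary birational model.

\medskip

\textbf{Organization of the paper}: Section \ref{sec:prelim} contains estimates for valuations and the reduction of termination to a bound on local volumes. The approximation result is proved in Section \ref{sec:approx}. In Section \ref{sec:tame} we isolate the form of the cone conjecture that we need and verify it for IHS manifolds. Section \ref{sec:volume} establishes the bound on local volumes, and Section \ref{sec:Enriques} deduces the theorems above.

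\section{Preliminaries}
\label{sec:prelim}

We work over $\C$ and follow \cite{KM98}. Varieties are projective unless stated otherwise. The boundary of a \emph{pair} is an effective $\R$-divisor, while that of a \emph{sub-klt pair} may have negative coefficients. A \emph{fibration} is a surjective morphism with connected fibres between normal varieties. We regard a geometric generic fibre as a complex variety by identifying its ground field with $\C$. Each N\'eron--Severi space is equipped with a fixed norm $\|\cdot\|$. The letter $C$ denotes a positive constant that may change from line to line.

\subsection{Valuations}

By a \emph{valuation} on a variety $X$ we mean the trivial valuation of $\C(X)$ or one of the form $c\cdot\ord_E$, with $c\in\Q_{>0}$ and $E$ a prime divisor over $X$. This class is stable under restriction to subfields containing $\C$ and under extension to finite field extensions. The log discrepancy $A_{X,\Xi}(w)$ is homogeneous of degree one in $w$, and $A_X\coloneqq A_{X,0}$.

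For a nonzero rational $m$-canonical form $\omega$ put
\[ A_\omega(c\cdot\ord_E)\coloneqq c\big(1+\tfrac1m\ord_E\omega\big). \]
This is the log discrepancy with respect to $(X,-\frac1m\dv\omega)$. By the Hurwitz formula it does not change if we pass to a finite field extension, pull back $\omega$ and extend the valuation.

\begin{lem}
\label{lem:Izumi}
The following statements hold, with constants independent of $w$ and $D$.
\begin{enumerate}[\normalfont (i)]
\item If $X$ is smooth, then $w(D)\leq C\|D\|A_X(w)$ for all effective $\R$-divisors $D$ and all valuations $w$. In particular, $|w(b)|\leq C_bA_X(w)$ for any fixed $b\in\C(X)^*$.
\item Let $(X,\Xi)$ and $(S,\Xi_S)$ be sub-klt pairs and let $X\dashrightarrow S$ be dominant. Then $A_{S,\Xi_S}(u)\leq CA_{X,\Xi}(w)$, where $u=w|_{\C(S)}$. If $\dim X=\dim S$, then also $A_{X,\Xi}(w)\leq CA_{S,\Xi_S}(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
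(i) The multiplicities of $D$ are bounded by its degree, and an effective divisor with all multiplicities less than one is klt \cite[Proposition 9.5.13]{Laz04}.

\medskip

\noindent (ii) We may assume that both pairs are log smooth and that the map is a morphism. Choose $0<c<1$ such that the coefficients of $\Xi$ are at most $1-c$. Then $cA_X\leq A_{X,\Xi}\leq CA_X$, and similarly on $S$, so we may omit the boundaries. If the dimensions agree, then $A_S(u)=A_X(w)+w(R)$ with $R\geq0$ the ramification divisor, and (i) applies. In general, this case allows us to replace $X$ by $S\times\P^m$. If $u=c'\ord_E$ for a smooth divisor $E$ on a resolution $S'\to S$, then
\[ A_{S\times\P^m}(w)=A_{S'\times\P^m}(w)+u(K_{S'/S})\geq w(E\times\P^m)+u(K_{S'/S})=A_S(u). \qedhere \]
\end{proof}

Let $\varphi\colon X\dashrightarrow W$ be a dominant generically finite map of degree $e$ between normal varieties. Let $w_i$ be the extensions to $\C(X)$ of a valuation $v$ on $W$, and let $n_i\in\Z_{>0}$ be their local degrees. Then $\sum n_i=e$ and $v(\Nm s)=\sum n_iw_i(s)$ for $s\in\C(X)^*$. For an $\R$-Cartier divisor $D$ on $X$ we set
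\[ v^\varphi(D)\coloneqq\sum_i n_iw_i(D) \qquad\text{and}\qquad \varphi_\#D\coloneqq\sum_{P\subset W}\ord_P^\varphi(D)\,P . \]
Thus $\varphi_\#D$ is obtained by pulling $D$ back to a resolution of $\varphi$ and pushing it forward. This operation preserves effectivity, and $\varphi_\#\dv(s)=\dv(\Nm s)$.

\subsection{Divisors along an MMP}

An \emph{intermediate model} of a klt pair $(W,\Delta)$ is a pair $(W',\Delta')$ obtained from it by finitely many steps of some $(K_W+\Delta)$-MMP. If $W$ is $\Q$-factorial, then so is $W'$, and
\begin{equation}
\label{eq:monotone}
A_{W'}\geq A_{W',\Delta'}\geq A_{W,\Delta}.
\end{equation}

\begin{rem}
\label{rem:Qfact}
To prove termination we may replace $W$ by a small $\Q$-factorialization. Indeed, let $W_i\to V_i\leftarrow W_{i+1}$ be a step and let $\widetilde W_i\to W_i$ be a crepant birational morphism from a $\Q$-factorial klt pair. By \cite{BCHM10}, an MMP with ample scaling over $V_i$ takes $\widetilde W_i$, in a positive finite number of steps, to such a model of $W_{i+1}$. Hence an infinite MMP lifts to an infinite MMP.
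\end{rem}

\begin{dfn}
Let $(W,\Delta)$ be a $\Q$-factorial klt pair. An effective divisor $D$ on $W$ is \emph{subordinate} if $D=0$ or if $K_W+\Delta-\varepsilon D$ is pseudoeffective for some $\varepsilon>0$.
\end{dfn}

Sums and components of subordinate divisors are subordinate.

\begin{lem}
\label{lem:subordinate}
If $D$ is subordinate, then there is a constant $C$ such that $v(D')\leq CA_{W,\Delta}(v)$ for every valuation $v$ and every intermediate model $W'$, where $D'$ is the pushforward of $D$ to $W'$.
\end{lem}

\begin{proof}
Assume $D\neq0$ and $v=\ord_E$. Fix a divisor $H$ on $W$ such that $H-(K_W+\Delta)$ is ample. Let $p$ and $q$ be the morphisms to $W$ and $W'$ from a common resolution containing $E$. The divisor $K_{W'}+\Delta'-\varepsilon D'$ is pseudoeffective, and $p^*(K_W+\Delta)\geq q^*(K_{W'}+\Delta')$. So $p^*H-\varepsilon v(D')E$ is big, and some effective divisor $H_1\sim_\R H$ satisfies $v(H_1)\geq\varepsilon v(D')$. Now apply Lemma \ref{lem:Izumi} on a fixed resolution of $W$.
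\end{proof}

\subsection{Local volumes and termination}

Let $x$ be a closed point of a $d$-dimensional klt variety $W$. For $v=\ord_E$ centred at $x$, let $\mathfrak a_m\subset\OO_{W,x}$ be the ideal of functions with $v\geq m$. Then
\[ \vol(v)\coloneqq\lim_{m\to\infty}\frac{\dim\OO_{W,x}/\mathfrak a_m}{m^d/d!} \qquad\text{and}\qquad \hvol(x,W)\coloneqq\inf_v A_W(v)^d\vol(v). \]
By \cite{LX20}, this infimum over divisorial valuations is the usual \emph{local volume}.

\begin{thm}[{\cite[Corollary 1.4]{XZ21}}]
\label{thm:index}
The Cartier index at $x$ of any $\Q$-Cartier Weil divisor is at most $d^d/\hvol(x,W)$.
\end{thm}

\begin{thm}[{\cite{Lan26}}]
\label{thm:LSC}
For a $\Q$-factorial klt pair $(W,\Delta)$, the function $x\mapsto\mld_x(W,\Delta)$ on the closed points of $W$ is lower semicontinuous.
\end{thm}

Here the case of real coefficients follows from that of rational ones: for a fixed support, the function is constant on the strata of a fixed stratification and depends continuously on the coefficients. The next result combines these two theorems with Shokurov's argument \cite{Sho04}, which we reproduce.

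\begin{prop}
\label{prop:criterion}
Let $(W_i,\Delta_i)$ be the pairs of an MMP starting from a $\Q$-factorial klt pair. If there is an $\varepsilon>0$ with $\hvol(x,W_i)\geq\varepsilon$ for all $i$ and all closed points $x\in W_i$, then the MMP terminates.
\end{prop}

\begin{proof}
By Theorem \ref{thm:index}, the Cartier indices of Weil divisors on the $W_i$ are bounded. By \cite[Lemma 2.2]{HQZ25}, the log discrepancies of prime divisors over the pairs $(W_i,\Delta_i)$ therefore take finitely many values in any bounded interval. Recall from \cite[Proposition 2.3]{Amb99} that $\mld_x=\mld_\xi+\dim\overline{\{\xi\}}$ for any point $\xi$ and a general closed point $x\in\overline{\{\xi\}}$. Theorem \ref{thm:LSC} gives $\mld_x\leq\dim W_i$. Hence only finitely many minimal log discrepancies occur.

Suppose that the MMP is infinite. We may assume that all steps are flips. Let $Z_i\subset W_i$ be the flipping locus and let $Z_i^+\subset W_{i+1}$ be the preimage of its image in the base of the flip, so that $W_i\setminus Z_i\simeq W_{i+1}\setminus Z_i^+$. Let $a_i$ be the minimum of $\mld_\xi$ over all points $\xi\in Z_i$. Every point of $Z_i^+$ has minimal log discrepancy greater than $a_i$ by \cite[Lemma 3.38]{KM98}. Let $a$ be the least value that the $a_i$ take infinitely often; we may assume that $a_i\geq a$ for all $i$. Choose $r$ such that infinitely many $Z_i$ contain an $r$-dimensional subvariety with $\mld=a$ at its generic point.

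The set $R_i\coloneqq\{x\in W_i\mid\mld_x\leq a+r\}$ is closed by Theorem \ref{thm:LSC}. It contains an $r$-dimensional subvariety if and only if $\mld\leq a$ at the generic point of that subvariety. Thus $\dim(R_{i+1}\cap Z_i^+)<r$. Write $\mathcal H(R)$ for the span of the classes of $r$-dimensional subvarieties in the Borel--Moore homology $H_{2r}^{\mathrm{BM}}(R,\Q)$. Restriction gives
\[ \mathcal H(R_i)\twoheadrightarrow\mathcal H(R_i\setminus Z_i)=\mathcal H(R_{i+1}\setminus Z_i^+)\simeq\mathcal H(R_{i+1}). \]
As $R_i$ is projective, the first map has a nonzero kernel for infinitely many $i$. This is impossible for finite-dimensional spaces.
\end{proof}

\section{Approximation by vertical divisors}
\label{sec:approx}

We begin with an inequality of Izumi type on a fibration in curves. For estimates of this kind on a fixed model, see \cite{BFJ14}. We need the constant to be uniform in the valuations.

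\begin{lem}
\label{lem:curve}
Let $X\to S$ be a fibration between smooth varieties with $\dim X=\dim S+1$. There is a constant $C$ with the following property. If $s\in\C(X)^*$ has degree at most $n$ on the generic fibre, and if the valuations $w$ and $w'$ on $X$ agree on $\C(S)$, then
\[ |w(s)-w'(s)|\leq Cn\big(A_X(w)+A_X(w')\big). \]
\end{lem}

\begin{proof}
Put $k=\C(S)$ and $K=\C(X)$. Let $g$ be the genus of the generic fibre $F$. Fix a divisor $D_0$ on $F$ of degree $d_0\geq2g+1$, and a $k$-basis $b_1,\dots,b_r$ of $V\coloneqq H^0(F,D_0)\subset K$. We may assume that $s\notin k$ and that $n$ is its degree.

\medskip

\emph{Step 1}: Over $\overline k$, the function $s$ is a product of at most $n$ quotients $a/b$ with $a,b\in V\otimes\overline k$.

Every divisor of degree at least $g$ has a nonzero section. If $n\leq d_0-g$, take a nonzero $b\in H^0(D_0-\dv_\infty s)$ and $a=sb$. Otherwise, choose effective divisors $Q_0\leq\dv_0s$ and $Q_\infty\leq\dv_\infty s$ of degree $d_0-g$, and nonzero functions $a\in H^0(D_0-Q_0)$ and $b\in H^0(D_0-Q_\infty)$. Then $sb/a$ has degree at most $n-(d_0-g)+g\leq n-1$, and we conclude by induction, absorbing a constant factor into $a$ if necessary.

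Let $k'/k$ be a finite Galois extension over which the factors are defined. Then $K'\coloneqq K\otimes_kk'$ is a field, Galois over $K$ with the same group. Since the extensions of a valuation of $k$ to $k'$ are conjugate, we can extend $w$ and $w'$ to $K'$ so that they agree on $k'$. We keep the notation $A_X(w)$ for the log discrepancy of the original valuation.

\medskip

\emph{Step 2}: Fix a transcendence basis $z_1,\dots,z_m$ of $k$ and an element $x\in K$ transcendental over $k$. Let $\partial=d/dx$ be the corresponding $k$-derivation. We claim that
\begin{equation}
\label{eq:derivation}
w(\partial a)\geq w(a)-CA_X(w)\qquad\text{for all }a\in K',
\end{equation}
with $C$ independent of $k'$. Indeed, let $\omega=d\log z_1\wedge\dots\wedge d\log z_m\wedge dx$ and assume $\partial a\neq0$. The form
\[ (\partial a/a)\,\omega=d\log z_1\wedge\dots\wedge d\log z_m\wedge d\log a \]
has at most a simple pole along any divisor. Hence $w(\partial a/a)+A_\omega(w)\geq0$. Moreover, $A_\omega(w)$ can be computed on $X$, so it is at most $CA_X(w)$ by Lemma \ref{lem:Izumi}(i).

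\medskip

\emph{Step 3}: The kernel of $\partial$ on $K$ is $k$, so the Wronskian matrix $(\partial^{j-1}b_i)_{i,j}$ is invertible. Thus there are fixed $c_{ij}\in K$ such that any nonzero $a=\sum y_ib_i$ with $y_i\in k'$ satisfies $y_i=\sum_jc_{ij}\partial^{j-1}a$. These two formulas, \eqref{eq:derivation} and Lemma \ref{lem:Izumi}(i) yield
\[ \big|w(a)-\min_iw(y_i)\big|\leq CA_X(w). \]
The same holds for $w'$, and $w(y_i)=w'(y_i)$. Therefore $|w(a)-w'(a)|\leq C(A_X(w)+A_X(w'))$. Summing over the at most $2n$ factors from Step 1 proves the lemma.
\end{proof}

In the next statement it is essential that the constant does not depend on $L$.

\begin{prop}
\label{prop:approx}
Let $f\colon X\to S$ be a fibration between smooth varieties with $\dim X>\dim S$. There is a constant $C$ with the following property. Let $L$ be a $\Q$-divisor on $S$, let $t>0$, and let $\Gamma$ be an effective $\Q$-divisor on $X$ with $\|\Gamma-f^*L\|\leq t$. Then for any finite set $\mathcal V$ of valuations on $X$ there is an effective $\Q$-divisor $R$ on $S$ such that
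\[ \|R-L\|\leq Ct \qquad\text{and}\qquad |w(\Gamma)-w(f^*R)|\leq Ct\,A_X(w)\quad\text{for all }w\in\mathcal V. \]
\end{prop}

\begin{proof}
Choose a transcendence basis $x_1,\dots,x_m$ of $\C(X)$ over $\C(S)$, and take the algebraic closures in $\C(X)$ of the fields $\C(S)(x_1,\dots,x_i)$. After replacing $X$ by a higher model, this factors $f$ into fibrations of relative dimension one between smooth varieties. By Lemma \ref{lem:Izumi}(ii) it suffices to treat each of them. So we may assume that $\dim X=\dim S+1$ and that some function $x$ gives a generically finite morphism $\pi=(f,x)\colon X\to S\times\P^1$, say of degree $e$.

Fix an ample divisor $H_S$ on $S$ and put $H_\infty=S\times\{\infty\}$. The divisor $f^*H_S+\pi^*H_\infty$ is big. Hence there are a rational number $0<\tau\leq Ct$ and an effective $\Q$-divisor
\[ \Gamma_0\sim_\Q\tau(f^*H_S+\pi^*H_\infty)-(\Gamma-f^*L). \]
Note that $\|\Gamma_0\|\leq Ct$. With $L'\coloneqq L+\tau H_S$ we can write
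\begin{equation}
\label{eq:Gamma}
\Gamma+\Gamma_0=\tfrac1n\dv(s)+f^*L'+\tau\pi^*H_\infty
\end{equation}
for some $n\geq1$ and $s\in\C(X)^*$. The degree of $s$ on the generic fibre is at most $n\tau e$. The pushforward of \eqref{eq:Gamma} by $\pi$ is effective, so $h\coloneqq\Nm(s)$ is a polynomial in $x$ over $\C(S)$. Restricting this pushforward to $S\times\{c\}$ for a general $c\in\C$, we see that
\[ R\coloneqq\tfrac1{ne}\dv\big(h(c)\big)+L' \]
is effective. Clearly $\|R-L\|\leq Ct$.

Let $w\in\mathcal V$ and $u=w|_{\C(S)}$. Let $\widehat u$ be the Gauss extension of $u$ to $\C(S)(x)$, whose value on a polynomial is the least value of $u$ on its coefficients. Since $c$ is general and $\mathcal V$ is finite, $u(h(c))=\widehat u(h)$. If $w_i$ are the extensions of $\widehat u$ to $\C(X)$, with local degrees $n_i$, then
\[ w(f^*R)=\tfrac1{ne}\sum_in_iw_i(s)+u(L'). \]
Each $w_i$ agrees with $w$ on $\C(S)$, and $A_X(w_i)\leq A_{S\times\P^1}(\widehat u)=A_S(u)\leq CA_X(w)$. So Lemma \ref{lem:curve} gives $|w(s)-w_i(s)|\leq Cnt\,A_X(w)$. Finally, $w(\Gamma_0)$ and $\tau w(\pi^*H_\infty)$ are at most $Ct\,A_X(w)$ by Lemma \ref{lem:Izumi}(i). Evaluating $w$ on \eqref{eq:Gamma} completes the proof.
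\end{proof}

\section{Tame varieties}
\label{sec:tame}

We call a Weil divisor \emph{big and mobile} if the linear system of some multiple of it has no fixed component and defines a generically finite map. A \emph{pseudo-automorphism} is a birational self-map that is an isomorphism in codimension one.

\begin{dfn}
\label{dfn:tame}
A normal variety $F$ is \emph{tame} if there exist
\begin{enumerate}[(a)]
\item a $\Q$-divisor $\Theta$ such that $(F,\Theta)$ is a klt pair and $K_F+\Theta\sim_\Q0$,
\item a finitely generated group $G$ of pseudo-automorphisms of $F$ preserving $\Theta$, and
\item finitely many small birational maps $\alpha_j\colon F_j\dashrightarrow F$ from $\Q$-factorial varieties, with a finite set $\mathcal L_j$ of base point free Cartier divisors on each $F_j$,
\end{enumerate}
such that the following holds. For every big and mobile divisor $H$ on $F$ there are $g\in G$ and $j$ such that $\alpha_j^*g^*H$ is numerically equivalent to a nonnegative rational combination of the elements of $\mathcal L_j$.
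\end{dfn}

The \emph{movable cone conjecture} for a $\Q$-factorial pair $(F,\Theta)$ as in (a) says that the effective classes in the closed movable cone admit a rational polyhedral fundamental domain for the pseudo-automorphisms of the pair. Whenever such a domain exists, the image of this group in $\mathrm{GL}(N^1(F))$ is finitely generated \cite[Corollary 4.15]{Loo14}. The same is true given such a domain for the convex hull of the rational movable classes.

\begin{prop}
\label{prop:cone_tame}
Let $(F,\Theta)$ be as in Definition \ref{dfn:tame}(a). Under the assumptions of Theorem \ref{thm:cone} with $d\geq\dim F$, the variety $F$ is tame.
\end{prop}

\begin{proof}
We may pass to a small $\Q$-factorialization. Let $\Pi$ be the fundamental domain; it is spanned by finitely many effective $\Q$-divisors. Since good minimal models exist, the geography of log models \cite[Theorem 3.4]{SC11} divides $\Pi$ into finitely many rational polyhedral cones, each of which becomes nef on one minimal model. These models are small modifications of $F$ because the classes are movable. The generators of each cone are nef and effective on the corresponding model, hence semiample.
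\end{proof}

We next collect the facts about IHS manifolds that we use.

\begin{thm}
\label{thm:IHS}
Let $X$ be a projective IHS manifold.
\begin{enumerate}[\normalfont (i)]
\item Every small $\Q$-factorial modification of $X$ is an IHS manifold \cite{Kaw08}, \cite[Corollary 1]{Nam06}.
\item There are countably many rational hyperplanes in $N^1(X)_\R$, called \emph{walls}, such that the ample cone of each such modification is a connected component of their complement in the positive cone \cite[Theorem 6.2]{AV15}. If $b_2(X)\geq5$, then only finitely many walls meet the interior of a given rational polyhedral subcone of the closed positive cone \cite{AV17,AV20}, \cite[Proposition 3.4]{MY15}.
\item The group $\operatorname{Bir}(X)$ has a rational polyhedral fundamental domain $\Pi$ on the convex hull of the rational points of the closed movable cone \cite[Theorem 6.25]{Mar11}.
\item Every nef line bundle on an IHS manifold, projective or not, is semiample \cite[Theorem 1.1]{EM26}.
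\end{enumerate}
\end{thm}

\begin{prop}
\label{prop:IHS_tame}
Any product of abelian varieties and projective IHS manifolds is tame.
\end{prop}

\begin{proof}
We take $\Theta=0$. Let first $X$ be a projective IHS manifold. By Theorem \ref{thm:IHS}(iii)(iv), it suffices to divide $\Pi$ into finitely many rational polyhedral cones, each nef on some small $\Q$-factorial modification of $X$. Every big movable class is nef on such a modification by \cite{BCHM10}. So if $b_2(X)\geq5$, the walls provide the required subdivision.

If $b_2(X)\leq4$, then $\rho(X)\leq2$. A rational subcone of $\Pi$ spanned by big classes can be subdivided by \cite[Corollary 1.1.5]{BCHM10}. It remains to treat a neighbourhood in $\Pi$ of an edge spanned by an isotropic line bundle $\ell$. A very general small deformation of $(X,\ell)$ has Picard number one, so there $\ell$ has degree zero on all curves. It is thus nef by \cite[Proposition 3.2]{Huy03}, and hence semiample. By semicontinuity, a multiple of $\ell$ is effective on $X$. By \cite[Theorem 4.1]{MZ13}, finitely many flops make $\ell$ nef, and the nef cone of the resulting model contains the required neighbourhood.

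Abelian varieties are tame, since they satisfy the cone conjecture \cite{PS12} and their effective divisors are semiample. Finally, the Picard group of the product of an abelian variety with IHS manifolds is the product of the Picard groups. A divisor on it is big and mobile only if its components are, so we may take the products of the groups and of the smooth modifications found above.
\end{proof}

\section{Local volumes along the MMP}
\label{sec:volume}

All our termination results are derived from the following theorem. For $X=T=W$, its first assertion is the general type case of the bound of \cite{HQZ25}.

\begin{thm}
\label{thm:volume}
Let $(W,\Delta)$ be a $\Q$-factorial klt pair. Let $f\colon X\to T$ be a fibration with tame geometric generic fibre, and let $\varphi\colon X\dashrightarrow W$ be dominant and generically finite. Assume that:
\begin{enumerate}[\normalfont (a)]
\item $\varphi_\#f^*D$ is subordinate for every effective Cartier divisor $D$ on $T$;
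\item a prime divisor $P\subset W$ is subordinate whenever $\ord_P$ has an extension to $\C(X)$ that is trivial on $\C(T)$ and exceptional over $X$.
\end{enumerate}
Then there is an $\varepsilon>0$ such that $\hvol(x,W')\geq\varepsilon$ for every intermediate model $W'$ of $(W,\Delta)$ and every closed point $x\in W'$. Consequently, every $(K_W+\Delta)$-MMP terminates.
\end{thm}

\begin{proof}
The last assertion follows from the first by Proposition \ref{prop:criterion}. Put $A=A_{W,\Delta}$, $d=\dim W$ and $k=\C(T)$, and let $F$ be the generic fibre of $f$. In Steps 1--3 we fix finitely many data. All constants $C$ depend only on these data and on $(W,\Delta)$.

\medskip

\emph{Step 1}: Reduction to data defined over $k$.

Let $T'\to T$ be a generically finite surjection from a smooth variety, and let $X'$ be the normalization of the main component of $X\times_TT'$. Condition (a) persists, as every effective divisor on $T'$ is bounded above by a pullback from $T$. Condition (b) persists, as $X'\to X$ is finite on generic fibres. Thus we may assume that $T$ is smooth and that the data $\Theta$, $G$, $\alpha_j\colon F_j\dashrightarrow F$ and $\mathcal L_j$ of Definition \ref{dfn:tame} are defined over $k$. Let $e$ be the degree of $\varphi$.

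\medskip

\emph{Step 2}: Removal of the numerically trivial divisors on the generic fibre.

This step is vacuous if $H^1(F,\OO_F)=0$ or if $T$ is a point. The use of translations here goes back to Kawamata \cite{Kaw97}.

For each $j$ choose a smooth variety $Z_j$ with a fibration $f_j\colon Z_j\to T$ whose generic fibre is a resolution of $F_j$. Let $\mathcal N_j$ be the quotient of the N\'eron--Severi group of $Z_j$ by the classes of vertical divisors. It is finitely generated, and there is a natural homomorphism $\Pic(F_j)\to\mathcal N_j$. We claim that, after adding finitely many generators to $G$ and finitely many elements to the $\mathcal L_j$, the equivalence in Definition \ref{dfn:tame} can be achieved in $\mathcal N_j\otimes\Q$ for all $H$ defined over $k$.

The group $\mathcal A\coloneqq\Aut^0(F_j,\alpha_j^*\Theta)$ is an abelian variety of dimension $h^1(F_j,\OO_{F_j})$; see \cite{Xu20} and \cite[Theorem 4.8]{Amb05}. A line bundle $L$ defines a homomorphism $\mu_L\colon\mathcal A\to\Pic^0_{F_j/k}$ by $a\mapsto a^*L-L$, which is additive in $L$ and depends only on its numerical class. If $L$ is big, then $\mu_L$ is an isogeny: the identity component of its kernel is an abelian variety, so it acts trivially on every projective space $|mL|$ and hence on $F_j$.

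Write $\mathcal L_j=\{L_1,\dots,L_p\}$. Choose $a_1,\dots,a_r\in\mathcal A(k)$ whose images generate the image of $\mu\coloneqq(\mu_{L_i})_i\colon\mathcal A(k)\to\mathcal N_j^p$. Let $H_j\equiv\sum t_iL_i$ be a big divisor on $F_j$, with $t_i\in\Q_{\geq0}$. Since $\mu_{H_j}$ is an isogeny, we have $H_j=\sum t_i(L_i+\mu_{L_i}(a))$ in $\Pic(F_j)\otimes\Q$ for some $a\in\mathcal A(k)\otimes\Q$. Write $\mu(a)=\sum(m_l+\theta_l)\mu(a_l)$ with $m_l\in\Z$ and rational $\theta_l\in[0,1)$. The pullback of $H_j$ by $-\sum m_la_l$ has class
\[ \sum_it_i\Big(L_i+\sum_l\theta_l\,\mu_{L_i}(a_l)\Big)\in\mathcal N_j\otimes\Q. \]
As $(\theta_l)$ is a convex combination of the vertices of the unit cube, the $i$-th bracket is a convex combination of the divisors $(\sum_{l\in J}a_l)^*L_i$ with $J\subseteq\{1,\dots,r\}$. We add these divisors to $\mathcal L_j$ and the elements $\alpha_ja_l\alpha_j^{-1}$ to $G$. This proves the claim. It remains true if $Z_j$ is replaced by a higher model.

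\medskip

\emph{Step 3}: The remaining fixed data.

Fix an effective very ample divisor $H_T$ on $T$, which is zero if $T$ is a point. Passing to a higher model of $Z_j$, we extend the elements of $\mathcal L_j$ to base point free divisors on $Z_j$. For each $I\subseteq\mathcal L_j$ put
\[ B_I\coloneqq f_j^*H_T+\sum_{L\in I}L, \]
and let $S_I$ be a resolution of the base of the fibration defined by $B_I$. Passing again to a higher model, we obtain fibrations $f_I\colon Z_j\to S_I$. The morphism $f_j$ factors through $f_I$. Up to linear equivalence, each $L\in I$ is a pullback from $S_I$, and $B_I$ is the pullback of a big divisor. Fix also an effective very ample divisor on each $Z_j$.

For $g\in G$ consider the map $\psi=\varphi\circ g\circ\alpha_j\colon Z_j\dashrightarrow W$, which has degree $e$. We record three properties that hold uniformly in $g$ and $j$. First, $g$ and $\alpha_j$ are maps over $T$, so by (a):
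\begin{equation}
\label{eq:P1}
\psi_\#f_j^*H_T=\varphi_\#f^*H_T\ \text{ is a fixed subordinate divisor.}
\end{equation}
Second, we claim that
\begin{equation}
\label{eq:P2}
A_{Z_j}(w)\leq CA(v)\quad\text{whenever $w$ extends $v$ via $\psi$.}
\end{equation}
Let $\omega$ be a rational $m$-canonical form on $X$ such that $-\frac1m\dv\omega$ restricts to $\Theta$ on $F$. Each $g\in G$ multiplies $\omega$ by an element of $k^*$. This element is a root of unity, by the finiteness of log pluricanonical representations \cite[Theorem 1.1]{FG14}. So for any divisor $D$ on $T$ the function $w\mapsto A_\omega(w)+w(f^*D)$ is $G$-invariant. Since $(F,\Theta)$ is klt, for a sufficiently large effective $D$ this is the log discrepancy function of a sub-klt pair. By Lemma \ref{lem:Izumi}(ii), it is comparable to each $A_{Z_j}$, and via $\varphi$ to $A$. This proves \eqref{eq:P2}.

Third, choose a nonempty affine open set $U\subseteq T$ over which all $f_j$ are smooth. Call a prime divisor on $Z_j$ \emph{admissible} if it is either a vertical divisor meeting $f_j^{-1}(U)$, or the closure of the strict transform of a prime divisor of $F_j$. After shrinking $U$, the generators of $G$, and hence all its elements, are pseudo-automorphisms of $f^{-1}(U)$, and $\alpha_j$ identifies the admissible divisors with the prime divisors of $f^{-1}(U)$. Let $M$ be the sum of the finitely many prime divisors $P\subset W$ such that some extension of $\ord_P$ via $\varphi$ is not given by a prime divisor of $f^{-1}(U)$. If this extension is nontrivial on $k$, then $P$ is subordinate by (a); otherwise it is so by (b). Hence $M$ is subordinate, and
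\begin{equation}
\label{eq:P3}
\text{if $P\not\subset M$, all extensions of $\ord_P$ via $\psi$ are given by admissible divisors.}
\end{equation}

\medskip

\emph{Step 4}: The choice of $g$ and $j$.

Let $W'$ be an intermediate model, let $M'$ be the pushforward of $M$, and let $v=\ord_E$ be centred at a closed point $x\in W'$. Choose an effective very ample divisor $H$ on $W'$ with $x\notin H$. Its pullback $\sum_Q\ord_Q(H)\,Q$ to $F$ is big and mobile. Take $g$ and $j$ for this divisor as in Step 2. Write $Z=Z_j$, and from now on regard $\psi$ as a map $Z\dashrightarrow W'$.

We claim that there is an effective $\Q$-divisor $\Gamma$ on $Z$ such that $\ord_Q(\Gamma)=\ord_Q(H)$ for all admissible $Q$, where $\ord_Q(H)$ is computed via $\psi$, and
\begin{equation}
\label{eq:scales}
\Gamma\equiv f_j^*L_0+t_1L_1+\dots+t_pL_p,\qquad t_1\geq\dots\geq t_p>0.
\end{equation}
Here $L_0$ is a $\Q$-divisor on $T$, the $t_i$ are rational, and $L_1,\dots,L_p$ are distinct elements of $\mathcal L_j$, suitably renumbered.

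Indeed, the pullback of $H$ to $F_j$ is $\Q$-Cartier. Pull it back to the generic fibre of $f_j$, take the closure, and add $\ord_Q(H)\,Q$ for each vertical admissible $Q$. By Step 2, the resulting effective divisor $\Gamma_1$ is numerically equivalent to $\sum t_iL_i+V$ with $V$ vertical. Since $f_j$ is smooth with connected fibres over $U$ and $T\setminus U$ is a divisor, we can write $V=f_j^*L_0-V'$ with $V'\geq0$ supported over $T\setminus U$. Then $\Gamma=\Gamma_1+V'$ is as required. By \eqref{eq:P3},
\begin{equation}
\label{eq:support}
\psi_\#\Gamma-eH\ \text{ is supported on }M'.
\end{equation}

\medskip

\emph{Step 5}: Induction on the scales $t_i$.

For a $\Q$-divisor $D$ on $Z$ put
\[ \lambda(D)\coloneqq v(\psi_\#D)-v^\psi(D), \]
which makes sense because $W'$ is $\Q$-factorial. The function $\lambda$ is linear and vanishes on principal divisors. By Lemma \ref{lem:Izumi}(i) and \eqref{eq:P2},
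\begin{equation}
\label{eq:lower}
\lambda(D)\geq-C\|D\|A(v)\quad\text{if $D$ is $\Q$-linearly equivalent to an effective divisor.}
\end{equation}
Applying this to a fixed ample divisor plus arbitrary multiples of a numerically trivial one, we see that $\lambda$ depends only on numerical classes. Furthermore,
\begin{equation}
\label{eq:twosided}
\lambda(B_I)\leq CA(v)\ \implies\ |\lambda(f_I^*D)|\leq C'\|D\|A(v)\ \text{ for all $\Q$-divisors $D$ on $S_I$.}
\end{equation}
Indeed, there is a fixed $m$ such that $mB_I\pm f_I^*D$ are pullbacks of big divisors whenever $\|D\|\leq1$, and \eqref{eq:lower} applies to them.

Put $I_r=\{L_1,\dots,L_r\}$. The divisor $\sum t_iL_i$ is big on the generic fibre of $f_j$, so the base point free divisor $B_{I_p}$ is big on $Z$. Let $r_0$ be the least index such that $B_{I_{r_0}}$ is big. We prove by induction that
\begin{equation}
\label{eq:induction}
\lambda(B_{I_r})\leq CA(v)\qquad\text{for }0\leq r\leq r_0.
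\end{equation}
For $r=0$ this follows from \eqref{eq:P1} and Lemma \ref{lem:subordinate}.

Assume \eqref{eq:induction} for some $r<r_0$, and write $I=I_r$ and $t=t_{r+1}$. We have $\dim S_I<d$. Let $L$ be a $\Q$-divisor on $S_I$ with $f_I^*L\equiv f_j^*L_0+\sum_{1\leq i\leq r}t_iL_i$. Then $\|\Gamma-f_I^*L\|\leq Ct$ by \eqref{eq:scales}. Apply Proposition \ref{prop:approx} to the set of all extensions via $\psi$ of $v$ and of the valuations $\ord_P$ with $P\subset M$. We obtain an effective divisor $R$ on $S_I$ with $\|R-L\|\leq Ct$. By \eqref{eq:P2} and since $A(\ord_P)\leq1$, it satisfies
\[ |v^\psi(\Gamma-f_I^*R)|\leq Ct\,A(v)\qquad\text{and}\qquad|\ord_P^\psi(\Gamma-f_I^*R)|\leq Ct\quad\text{for }P\subset M. \]
Together with \eqref{eq:support} and $R\geq0$, the second estimate gives
\[ \psi_\#(\Gamma-f_I^*R)\leq eH+CtM'. \]
Now $v(H)=0$, and $v(M')\leq CA(v)$ by Lemma \ref{lem:subordinate}. Hence $\lambda(\Gamma-f_I^*R)\leq Ct\,A(v)$. Using \eqref{eq:twosided} and the induction hypothesis, we get
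\[ \sum_{i>r}t_i\lambda(L_i)=\lambda(\Gamma-f_I^*R)+\lambda\big(f_I^*(R-L)\big)\leq Ct\,A(v). \]
For $i>r+1$ we have $t_i\lambda(L_i)\geq-Ct\,A(v)$ by \eqref{eq:lower}. Dividing by $t$ yields $\lambda(L_{r+1})\leq CA(v)$. This proves \eqref{eq:induction}. The number of induction steps is at most $|\mathcal L_j|$, so the constant remains uniform.

Let $H_Z$ be the effective very ample divisor on $Z$ fixed in Step 3. Some fixed multiple of $B_{I_{r_0}}$ minus $H_Z$ is big, so \eqref{eq:lower} and \eqref{eq:induction} give $\lambda(H_Z)\leq CA(v)$. As also $v^\psi(H_Z)\leq CA(v)$, we conclude that
\begin{equation}
\label{eq:final}
v(\psi_\#H_Z)\leq CA(v).
\end{equation}

\medskip

\emph{Step 6}: The volume estimate.

We count sections, adapting the argument of \cite{HQZ25} to a map of degree $e$. Let $\OO=\OO_{W',x}$ and let $\widetilde\OO$ be its integral closure in $\C(Z)$. For $m$ sufficiently divisible, let $a\in\OO$ be a local equation of $m\psi_\#H_Z$. Take a nonzero $s\in H^0(Z,mH_Z)\subset\C(Z)$. If $w$ extends $\ord_P$ for a prime divisor $P\ni x$, then
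\[ w(as)\geq m\ord_P^\psi(H_Z)-m\,w(H_Z)\geq0. \]
Thus $as\in\widetilde\OO$. If instead $w$ extends $v$, then by \eqref{eq:final}, \eqref{eq:P2} and Lemma \ref{lem:Izumi}(i),
\[ w(as)\leq m\,v(\psi_\#H_Z)+w\big(\dv(s)+mH_Z\big)\leq C_1mA(v) \]
for a uniform constant $C_1$. So multiplication by $a$ embeds $H^0(Z,mH_Z)$ into $\widetilde\OO/\mathfrak a_n\widetilde\OO$, where $n=\lfloor C_1mA(v)\rfloor+1$.

The finite $\OO$-module $\widetilde\OO$ contains a free module of rank $e$ with torsion quotient, and $\mathfrak a_n$ contains the $n$-th power of the maximal ideal. Therefore
\[ h^0(Z,mH_Z)\leq e\dim(\OO/\mathfrak a_n)+O(n^{d-1}). \]
Letting $m\to\infty$ gives $1\leq H_Z^d\leq eC_1^dA(v)^d\vol(v)$. In view of \eqref{eq:monotone}, the theorem holds with $\varepsilon=(eC_1^d)^{-1}$.
\end{proof}

\section{MMP in the birational class of an Enriques manifold}
\label{sec:Enriques}

\subsection{Termination}

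By Remark \ref{rem:Qfact}, we may assume in the next two proofs that $W$ is $\Q$-factorial.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Iitaka}}]
Let $\pi\colon W\dashrightarrow T_0$ be the map to a point in case (i), and the Iitaka fibration in case (ii). Let $p\colon\widetilde W\to W$ be a resolution on which $\pi$ becomes a morphism $\widetilde\pi$, and write $\pi^*=p_*\widetilde\pi^*$. For every effective Cartier divisor $D$ on $T_0$ the divisor $\pi^*D$ is subordinate. In case (i) it is zero, and in case (ii) the map $\pi$ is defined by the mobile part of a multiple of $K_W+\Delta$.

The geometric generic fibre of $\widetilde\pi$ is birational to a manifold $Y$ with $K_Y\sim_\Q0$, and $Y$ has a tame finite \'etale cover $F$ by Proposition \ref{prop:IHS_tame}. These data are defined over a finite extension of $\C(T_0)$. Taking models, we obtain a generically finite morphism $T\to T_0$, a fibration $f\colon X\to T$ with geometric generic fibre $F$, and a generically finite map $\varphi\colon X\dashrightarrow W$ over $T_0$. We check the assumptions of Theorem \ref{thm:volume}.

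Every effective Cartier divisor on $T$ is bounded above by the pullback of an effective Cartier divisor $D$ on $T_0$, and $\varphi_\#f^*$ sends this pullback to $\deg(\varphi)\,\pi^*D$. This gives (a).

Let $P$ be as in (b). Then $P$ dominates $T_0$, and a component of its geometric generic fibre is exceptional over $Y$. Since $Y$ is smooth, a nowhere vanishing pluricanonical form on $Y$ is regular on the geometric generic fibre of $\widetilde\pi$ and vanishes along every divisor exceptional over $Y$. It is unique up to a scalar, so its divisor is defined over $\C(T_0)$. Hence $K_{\widetilde W}\sim_\Q E+V$, where $V$ is vertical and $E\geq0$ contains the strict transform of $P$. Choose $D\geq0$ on $T_0$ with $V+\widetilde\pi^*D\geq0$. Then $K_W+\Delta+\pi^*D-\delta P$ is pseudoeffective for some $\delta>0$. As $\pi^*D$ is subordinate, so is $P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cone}}]
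Let $(X,\Delta_X)$ be a good minimal model of the given pair $(W,\Delta)$, with birational map $\varphi\colon X\dashrightarrow W$. There is a fibration $f\colon X\to T$ with $K_X+\Delta_X\sim_\R f^*H$ for an ample $\R$-divisor $H$. Then
\[ K_W+\Delta\sim_\R\varphi_\#f^*H+E, \]
where $E\geq0$ contains every prime divisor of $W$ that is exceptional over $X$. This gives conditions (a) and (b) of Theorem \ref{thm:volume}. The geometric generic fibre $(F,\Delta_F)$ of $f$ is klt with $K_F+\Delta_F\sim_\R0$. Perturbing the coefficients of $\Delta_F$, we obtain a boundary as in Definition \ref{dfn:tame}(a). So $F$ is tame by Proposition \ref{prop:cone_tame}, and Theorem \ref{thm:volume} applies.
\end{proof}

\subsection{Smoothness of minimal models}

It remains to identify the output in Theorem \ref{thm:main}. The point is that the walls are entire hyperplanes, as in Namikawa's local picture \cite{Nam15}, so that a general invariant class avoids them.

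\begin{prop}
\label{prop:smooth}
Let $Y'$ be a $\Q$-factorial terminal variety with $K_{Y'}$ nef that is birational to an Enriques manifold $Y$. Then $Y'$ is an Enriques manifold. In particular, this holds for every flop of $Y$.
\end{prop}

\begin{proof}
The map $Y\dashrightarrow Y'$ is small by \cite[Corollary 3.54]{KM98}. By \cite[Theorem 1.1]{Tak03}, a common resolution identifies $\pi_1(Y)$ with $\pi_1(Y')$. Hence the universal covers $\gamma\colon X\to Y$ and $X'\to Y'$ are finite and are related by a small birational map. A small $\Q$-factorialization $X''\to X'$ is an IHS manifold by Theorem \ref{thm:IHS}(i).

Identify $N^1(X'')_\R$ with $N^1(X)_\R$. The ample cone of $Y'$ pulls back to a nonempty open subset of $\gamma^*N^1(Y)_\R$. This subspace contains ample classes of $X$, so it lies in no wall. Therefore some ample $\R$-divisor on $Y'$ pulls back to a nef and big class $h$ on $X''$ that lies on no wall. The segment joining $h$ to an ample class of $X''$ stays in the positive cone and avoids the walls, so $h$ is ample by Theorem \ref{thm:IHS}(ii). Thus $X''\to X'$ contracts no curve and is an isomorphism. We conclude that $Y'$ is smooth, is not simply connected, and has an IHS universal cover.
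\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
An Enriques manifold is of abelian--symplectic type, so every $(K_W+\Delta)$-MMP terminates by Theorem \ref{thm:Iitaka}(i). A multiple of $K_W$ is effective, so the MMP ends with a minimal model. If $W$ is $\Q$-factorial and terminal and $\Delta=0$, then this model is also $\Q$-factorial and terminal, and Proposition \ref{prop:smooth} applies.
\end{proof}

\end{document}
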